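\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\nr}[1]{\Vert #1\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}
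\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Lie algebras of operators in Banach spaces:\\ generation theorems, Nelson's criterion\\ and the spherical resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper has two main results. The first is a Lumer--Phillips theorem for Lie groups. A finite dimensional Lie algebra of conservative operators on an arbitrary Banach space generates an isometric group representation as soon as $(1-\LL)^2$ has dense range, where $\LL$ is Nelson's Laplacian. No smoothing property and no gradient estimate is assumed, and a variant of the theorem characterizes the generators of all strongly continuous representations. The second result concerns $2$-uniformly smooth spaces, such as $L^p$ with $2\le p<\infty$. There Nelson's theorem holds as in Hilbert space, without the square, and the existence of a group representation already follows from the existence of the spherical resolvent of the Clifford operator $\sum_je_j\A_j$. We show that Nelson's theorem fails in $L^p$ for $1\le p\le 4/3$, and that the spherical criterion fails in $L^p$ for every $1<p<2$.

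\

\begin{footnotesize}
\noindent\emph{Keywords}: Generation theorems; Integrability of Lie algebras; Dissipative operators; Clifford operators; Spherical spectrum\newline
\emph{2020 AMS Subject Classification}: 47D03, 22E45, 47B44, 47A10, 30G35
\end{footnotesize}
\end{abstract}

\section{Introduction}

Spectral theory over Clifford algebras was introduced in \cite{CSS} in order to treat noncommuting operators $\A_1,\ldots,\A_n$ on a real Banach space $X$ as the single operator
\[
\T=e_1\A_1+\ldots+e_n\A_n
\]
on $X\otimes\RR_n$, where $e_1,\ldots,e_n$ generate the Clifford algebra $\RR_n$. The role of the resolvent set is played by the \emph{spherical resolvent set}, which consists of those $q$ for which
\[
\Delta_q(\T)=\T^2-2\re(q)\,\T+|q|^2
\]
has a bounded inverse. An $H^\infty$-calculus is now available in this setting (see \cite{ACQS,MS}), and so is a theory of semigroups. Colombo and Sabadini \cite{CS} proved the quaternionic generation theorems. Ghiloni and Recupero \cite{GR} extended them to real alternative *-algebras, and showed that spherical sectorial operators generate semigroups which are analytic in time.

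These theorems concern one operator and one real parameter. It is in fact shown in \cite{GR} that the generation theorems depend only on the underlying real Banach space. Noncommutativity becomes an obstacle when one asks about the tuple itself. If $\A_1,\ldots,\A_n$ span a Lie algebra, when do they generate a representation of the corresponding Lie group? Can this be read from the spherical resolvent of $\T$?

In Hilbert space the first question was answered by Nelson \cite{Nelson}. Skew-symmetric operators which span a Lie algebra on a dense invariant domain $\D$ generate a unitary representation, provided that
\begin{equation}\label{eq:nelson}
(1-\LL)\D\ \text{ is dense},\qquad\text{where }\ \LL=\A_1^2+\ldots+\A_n^2 .
\end{equation}
In a Banach space, skew-symmetry is replaced by the requirement that each $\A_j$ be \emph{conservative}, i.e. that $\nr{x+t\A_jx}\ge\nr{x}$ for all $x\in\D$ and $t\in\RR$. For $n=1$, the theorem of Lumer and Phillips \cite{LP} shows that a range condition is again sufficient. For $n\ge2$, the known criteria contain hypotheses of another kind, such as domains invariant under the groups or the resolvents \cite{Moore,JM}, or a dense set of analytic vectors \cite{GJ}. The closest analogue of Nelson's theorem is due to Bratteli, Goodman, J{\o}rgensen and Robinson \cite{BGJR}. They assume that $\overline\LL$ generates a semigroup, that this semigroup is smoothing, and that
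\begin{equation}\label{eq:bgjr}
\nr{\A_je^{t\overline\LL}}\le c\,t^{-1/2},\qquad 0<t\le1 .
\end{equation}
Robinson asked for the minimal smoothness requirements and reduced them to conditions of order four \cite{Rob1,Rob2}. Cabral \cite{Cabral} replaced $\LL$ by other operators satisfying analogous estimates.

Our first result (Theorem \ref{T:main}) is that a range condition suffices in every Banach space: \emph{conservative operators generate an isometric representation whenever}
\begin{equation}\label{eq:square}
(1-\LL)^2\D\ \text{ is dense}.
\end{equation}
The smoothing property and estimate \eqref{eq:bgjr} then become consequences. Instead of $1-\LL$ one may use $\Delta_q(\T)$, with $q$ imaginary and large. We also define quasi-conservative operators, by means of two inequalities, and prove the same theorem for them. Up to an equivalent norm, this describes the generators of \emph{all} strongly continuous representations. For non-isometric representations our dissipativity condition is more demanding than that of \cite{BGJR}, although it can always be achieved by renorming.

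Our second result (Theorems \ref{T:spherical} and \ref{T:nelson}) concerns $2$-uniformly smooth spaces, a class which contains the commutative and noncommutative $L^p$ spaces for $2\le p<\infty$. In these spaces, \emph{conservative operators extend to the generators of an isometric representation whenever the spherical resolvent set of $\overline\T$ contains one sufficiently large imaginary point}. In particular, \emph{Nelson's condition \eqref{eq:nelson} is sufficient}.

Both results are sharp in the following sense (Theorem \ref{T:example}). Condition \eqref{eq:nelson} is not sufficient in $L^p$ for $1\le p\le4/3$, so the square in \eqref{eq:square} cannot be dropped. For each $1<p<2$ there are two commuting conservative operators in $L^p$ which come from no group representation, although $\overline\T$ has real spherical spectrum and satisfies sectorial resolvent bounds. Thus, for $1<p<\infty$, the spherical criterion is valid in $L^p$ exactly when $p\ge2$. We leave open whether \eqref{eq:nelson} is sufficient in $L^p$ for $4/3<p<2$.

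The proofs rest on the observation that a conservative operator with an invariant domain acts isometrically up to second order. This yields a maximum principle for \emph{systems} of operators, which allows us to run Bernstein's classical method for gradient estimates in an abstract Banach space. The observation itself is a variant of a familiar estimate for dissipative operators (compare \cite{Perelmuter}), and the final passage from one-parameter groups to the Lie group is the usual one (see \cite{JM}). The counterexamples are Aharonov--Bohm versions of Nelson's nonintegrable pair. Their $L^2$ theory is known (see \cite{JT,Persson}).

Section \ref{S:prel} fixes the notation, and Section \ref{S:classical} collects the classical results that we use. The generation theorem is proved in Section \ref{S:generation}. Section \ref{S:smooth} deals with $2$-uniformly smooth spaces, and Section \ref{S:examples} with the counterexamples. A renorming argument is deferred to the Appendix.

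\section{Preliminaries: Lie algebras of operators and Clifford operators}\label{S:prel}

\subsection{Representations}

Let $\g$ be a real Lie algebra with basis $\xi_1,\ldots,\xi_n$, and let $G$ be the connected and simply connected Lie group with Lie algebra $\g$. Throughout the paper,
\begin{center}
\emph{$X$ is a real Banach space, $\D$ is a dense subspace of $X$,\\ and $\pi:\g\longrightarrow\mathrm{End}(\D)$ is a homomorphism of Lie algebras.}
\end{center}
Complex spaces are regarded as real ones. We put $\A_j:=\pi(\xi_j)$ and $\LL:=\sum_j\A_j^2$, and we write $[\A_k,\A_j]=\sum_lc_{kj}^l\A_l$. We call $\pi$ \emph{conservative} if $\A_1,\ldots,\A_n$ are conservative. The letter $C$ denotes constants which may depend on the operators involved, but not on the vectors or on the spectral parameters.

\begin{Def}
Let $\U$ be a strongly continuous representation of $G$ on $X$. We say that $\U$ \emph{extends} $\pi$ if, for every $\xi\in\g$, the generator of $t\mapsto\U(\exp t\xi)$ is an extension of $\pi(\xi)$. We say that $\pi$ \emph{generates} $\U$ if this generator is the closure of $\pi(\xi)$ for every $\xi\in\g$.
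\end{Def}

We denote by $d\U$ the derived representation of $\g$ on the space $C^\infty(\U)$ of smooth vectors. This space is dense and $\U$-invariant, so $d\U$ generates $\U$. If $\U$ extends $\pi$, then $\D\subseteq C^\infty(\U)$.

\subsection{Operators of Laplace type}

Let $E\ne\{0\}$ be a finite dimensional Euclidean space. For a vector space $Y$ we put $Y_E:=Y\otimes E$. An element $v=\sum_ix_i\otimes u_i$ of $X_E$ is viewed as the linear map $a\mapsto v(a):=\sum_i\langle u_i,a\rangle x_i$ from $E$ to $X$, and is given the norm
\[
\nr v:=\max_{|a|=1}\nr{v(a)} .
\]
A matrix $M\in\mathrm{End}(E)$ acts on the second factor, so $(Mv)(a)=v(M^{\top}a)$. The operators $\A_j$ act on the first factor and commute with all matrices. For $v\in\D_E$ we set
\[
\nabla v:=(\A_1v,\ldots,\A_nv)\in\D_{E^n},\qquad \nr v_k:=\max_{0\le i\le k}\nr{\nabla^iv}.
\]

\begin{Def}
An \emph{operator of Laplace type} is an operator on $\D_E$ of the form
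\begin{equation}\label{eq:H}
\HH=-\LL+\sum_{j=1}^nM_j\A_j+V,\qquad M_j,V\in\mathrm{End}(E).
\end{equation}
\end{Def}

\begin{Lem}\label{L:comm}
The following assertions hold for a representation of $\g$ on any vector space.
\begin{itemize}
\item[$(\mathrm i)$] If $\HH$ is of Laplace type on $\D_E$, then $\nabla\HH=\HH^+\nabla$ for some $\HH^+$ of Laplace type on $\D_{E^n}$.
\item[$(\mathrm{ii})$] If $\K=\sum_j\Gamma_j\A_j+N$ with $\Gamma_j,N\in\mathrm{End}(E)$, then $\nabla\K=\K^+\nabla$, where $\K^+=\sum_j\Gamma_j^{\oplus n}\A_j+N^+$ for some $N^+\in\mathrm{End}(E^n)$.
\end{itemize}
\end{Lem}

\begin{proof}
We have $\A_k\A_jv=\A_j\A_kv+\sum_lc^l_{kj}\A_lv$, and the last sum is a combination of components of $\nabla v$. This gives (ii). For (i) use in addition the identity $\A_k\A_j^2v=\A_j^2\A_kv+\sum_lc_{kj}^l(\A_l\A_jv+\A_j\A_lv)$, in which the last sum is of first order in $\nabla v$.
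\end{proof}

\subsection{The Clifford operator}

The Clifford algebra $\RR_n$ is generated by anticommuting elements $e_1,\ldots,e_n$ with $e_j^2=-1$, and carries its usual Euclidean product. Left and right multiplication by $e_j$ are skew-symmetric and orthogonal. The space $X\otimes\RR_n$, normed as above, is a Banach $\RR_n$-bimodule in the sense of \cite{GR}. The \emph{Clifford operator} of $\pi$ is the right linear operator $\T:=\sum_je_j\A_j$ with domain $\D\otimes\RR_n$. Its square
\begin{equation}\label{eq:Tsquare}
\T^2=-\LL+\sum_{j<k}e_je_k\,\pi([\xi_j,\xi_k])
\end{equation}
is of Laplace type.

We consider the points $q=a+b\mathbf j$ of the quadratic cone of $\RR_n$. Here $a,b\in\RR$, and $\mathbf j$ is a square root of $-1$ whose Clifford conjugate is $\mathbf j^c=-\mathbf j$. Thus $\re(q)=a$ and $|q|^2=a^2+b^2$. Suppose that $\T$ is closable. As in \cite{GR}, $q$ belongs to the \emph{spherical resolvent set} $\rho_s(\overline\T)$ if $\Delta_q(\overline\T):\Dom(\overline\T{}^2)\to X\otimes\RR_n$ is bijective with bounded inverse. The \emph{spherical resolvent operator} is then $\C_q(\overline\T):=\Delta_q(\overline\T)^{-1}q^c-\overline\T\Delta_q(\overline\T)^{-1}$.

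\section{Classical results on generators}\label{S:classical}

We shall use two known theorems. For the first one see \cite{LP} or \cite[Section II.3]{EN}.

\begin{Thm}[Lumer, Phillips]\label{T:LP}
Let $\SSS$ be a densely defined operator in a Banach space such that $\nr{(\lambda-\SSS)y}\ge(\lambda-c)\nr y$ for all $y\in\Dom(\SSS)$ and $\lambda>c$. Then $\SSS$ is closable. If $\lambda-\SSS$ has dense range for some $\lambda>c$, then $\overline\SSS$ generates a strongly continuous semigroup bounded by $e^{ct}$. If both $\SSS$ and $-\SSS$ have these properties, then $\overline\SSS$ generates a group.
\end{Thm}

The second one is needed only for the necessity of our conditions (see \cite{Langlands} and \cite[Chapter I]{RobBook}).

\begin{Thm}[Langlands]\label{T:Langlands}
If $\pi=d\U$ for a strongly continuous representation $\U$, then $\overline\LL$ generates a strongly continuous semigroup and $\bigcap_k\Dom(\overline\LL{}^k)=C^\infty(\U)$. In particular, $(\lambda-\LL)\D=\D$ for all large $\lambda$.
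\end{Thm}

We also record the usual stability property of dense ranges.

\begin{Lem}\label{L:pert}
Let $\SSS,\SSS_1$ be linear maps of a normed space into itself such that $\nr{(\SSS-\SSS_1)y}\le\theta\nr{\SSS y}$ for all $y$, with $\theta<1$. If $\SSS$ has dense range, then so does $\SSS_1$. Consequently, if $z-\SSS$ is bounded below for every $z$ in a connected set of scalars, then the density of its range does not depend on $z$ in this set.
\end{Lem}

\begin{proof}
If a continuous functional $\varphi$ vanishes on the range of $\SSS_1$, then $|\varphi(\SSS y)|\le\theta\nr\varphi\,\nr{\SSS y}$. Hence $\nr\varphi\le\theta\nr\varphi$ and $\varphi=0$. Lower bounds for $z-\SSS$ are locally uniform in $z$, so the density of the range is a locally constant property.
\end{proof}

\section{The generation theorem in Banach spaces}\label{S:generation}

For $y\in X\setminus\{0\}$ and $x\in X$ we put
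\begin{gather*}
J(y):=\{\varphi\in X^*:\ \nr\varphi=1,\ \varphi(y)=\nr y\},\\
\sigma(y,x):=\liminf_{t\to0}\frac{\nr{y+tx}+\nr{y-tx}-2\nr y}{t^2}\in[0,\infty].
\end{gather*}

\begin{Def}\label{D:qc}
We say that $\pi$ is \emph{quasi-conservative}, with constant $\omega\ge0$, if
\begin{align}
|\varphi(\A_jy)|&\le\omega\nr y,\label{eq:qc1}\\
\varphi(\A_j^2y+2\A_jx)&\le\sigma(y,x)+\omega(\nr y+\nr x)\label{eq:qc2}
\end{align}
for all $j$, all $x,y\in\D$ with $y\neq0$, and all $\varphi\in J(y)$.
\end{Def}

It is shown in the Appendix that every derived representation is quasi-conservative for an equivalent norm. In the isometric case, the second inequality is automatic.

\begin{Prop}\label{P:cons}
If $\pi$ is conservative, then it is quasi-conservative with $\omega=0$.
\end{Prop}

\begin{proof}
Let $\A=\A_j$ and $u\in\D$, and put $z(\tau):=u+\tau\A u+\frac12\tau^2\A^2u$. A direct computation gives
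\[
(1-h\A)z(\tau+h)=z(\tau)-\tfrac12h^2\A^2u-\tfrac12h(\tau+h)^2\A^3u .
\]
The norm of the left-hand side is at least $\nr{z(\tau+h)}$. Take $h=t/m$, sum over $\tau=0,h,\ldots,t-h$ and let $m\to\infty$. We obtain $\nr{z(t)}\le\nr u+\frac12|t|^3\nr{\A^3u}$. For $u=y+tx$ this yields
\[
\nr{y+t(\A y+x)+t^2(\tfrac12\A^2y+\A x)}\le\nr{y+tx}+O(|t|^3)\qquad\text{as }t\to0 .
\]
Now bound the left-hand side from below by means of $\varphi\in J(y)$. The choice $x=0$ gives $\varphi(\A y)=0$. Adding the inequalities for $t$ and $-t$, we get
\[
2\nr y+t^2\varphi(\A^2y+2\A x)\le\nr{y+tx}+\nr{y-tx}+O(|t|^3),
\]
which implies \eqref{eq:qc2} with $\omega=0$.
\end{proof}

In Lemmas \ref{L:max}--\ref{L:groups} we assume that
\begin{center}
\emph{$\pi$ is quasi-conservative with constant $\omega$.}
\end{center}
With the operator \eqref{eq:H} we associate the number
\[
\omega_\HH:=\nr V+\sum_{j=1}^n\Big(\tfrac14\nr{M_j}^2+\omega\big(1+\tfrac12\nr{M_j}\big)\Big).
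\]

\begin{Lem}[Maximum principle]\label{L:max}
For every $v\in\D_E\setminus\{0\}$ there is $\Phi\in J(v)$ such that $|\Phi(\A_jv)|\le\omega\nr v$ for all $j$, and $\Phi(\HH v)\ge-\omega_\HH\nr v$ for every $\HH$ of Laplace type on $\D_E$. In particular,
\begin{equation}\label{eq:max}
\nr{(\lambda+\HH)v}\ge(\lambda-\omega_\HH)\nr v .
\end{equation}
\end{Lem}

\begin{proof}
Choose a unit vector $a\in E$ such that $y:=v(a)$ has norm $\nr v$. Take $\varphi\in J(y)$ and put $\Phi(w):=\varphi(w(a))$. Then $\Phi\in J(v)$, and the first inequality is \eqref{eq:qc1}. If $b\in E$ and $x:=v(b)$, then
\[
\nr{y+tx}+\nr{y-tx}\le(|a+tb|+|a-tb|)\nr v\le(2+t^2|b|^2)\nr v,
\]
so that $\sigma(y,x)\le|b|^2\nr v$. For $b=-\frac12M_j^{\top}a$, inequality \eqref{eq:qc2} gives
\[
\Phi(\A_j^2v-M_j\A_jv)=\varphi(\A_j^2y+2\A_jx)\le\Big(\tfrac14\nr{M_j}^2+\omega\big(1+\tfrac12\nr{M_j}\big)\Big)\nr v .
\]
It remains to sum over $j$ and to use $|\Phi(Vv)|\le\nr V\nr v$.
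\end{proof}

By Theorem \ref{T:LP}, the operators $\A_j$ and $\HH$ are closable. Hence the completion $X^1$ of $\D$ for the norm $\nr\cdot_1$ is a subspace of $X$. We keep the symbols $\nabla$ and $\pi(\xi)$ for the continuous extensions of these operators to $X^1_E$.

The maximum principle holds for arbitrary matrices $M_j$. We can therefore apply it to a system whose unknowns are $(\lambda+\HH)v$ and $\nabla v$.

\begin{Lem}[Bernstein estimate]\label{L:bern}
If $\HH$ is of Laplace type, then for all large $\lambda$
\[
\nr v_1\le C\lambda^{-3/2}\nr{(\lambda+\HH)^2v}\qquad\forall v\in\D_E .
\]
\end{Lem}

\begin{proof}
For $\theta>0$ consider the operator of Laplace type
\[
\HH_\theta(w_1,w_2):=(\HH w_1,\ \HH^+w_2-\theta\nabla w_1)
\]
on $\D_{E\oplus E^n}$. We have $\omega_{\HH_\theta}\le c(1+\theta^2)$, with $c>0$ independent of $\theta$. Let $\lambda\ge4c$ and $\theta^2=\lambda/(4c)$, so that $\omega_{\HH_\theta}\le\lambda/2$. By Lemma \ref{L:comm}, the vector $w:=((\lambda+\HH)v,\theta\nabla v)$ satisfies
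\[
(\lambda+\HH_\theta)w=((\lambda+\HH)^2v,\,0).
\]
Hence \eqref{eq:max} gives $\theta\nr{\nabla v}\le\nr w\le2\lambda^{-1}\nr{(\lambda+\HH)^2v}$. The bound for $\nr v$ follows by applying \eqref{eq:max} twice.
\end{proof}

We shall consider the following properties of an operator $\HH$ of Laplace type on $\D_E$.
\begin{itemize}
\item[$(\mathrm G)$] For all large $\lambda$ and all $v\in\D_E$, one has $\nr v_1\le C\lambda^{-1/2}\nr{(\lambda+\HH)v}$.
\item[$(\mathrm R_k)$] For all large $\lambda$, the space $(\lambda+\HH)\D_E$ is dense in $\D_E$ for the norm $\nr\cdot_k$.
\end{itemize}

\begin{Lem}\label{L:transfer}
If $(\mathrm G)$ holds for one operator of Laplace type, then it holds for all of them, whatever $E$ may be. In this case the same is true of each property $(\mathrm R_k)$.
\end{Lem}

\begin{proof}
For $\HH=-\LL$ the properties do not depend on $E$, as one sees by taking components. So it is enough to compare two operators $\HH$ and $\HH_1$ on the same space $\D_E$. Their difference is of first order. If $\HH$ satisfies (G), then $\nr{(\HH-\HH_1)v}\le\frac12\nr{(\lambda+\HH)v}$ for large $\lambda$, and (G) for $\HH_1$ follows.

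Next, apply (G) to $\HH,\HH^+,\HH^{++},\ldots$ and to the vectors $v,\nabla v,\ldots,\nabla^kv$. For large $\lambda$ we get
\[
\nr{(\HH-\HH_1)v}_k\le C\nr v_{k+1}\le C\lambda^{-1/2}\nr{(\lambda+\HH)v}_k ,
\]
and we conclude by Lemma \ref{L:pert}.
\end{proof}

\begin{Lem}\label{L:square}
Let $\HH$ be of Laplace type and suppose that $(\lambda_0+\HH)^2\D_E$ is dense in $X_E$ for some $\lambda_0>\omega_\HH$. Then the same is true for every $\lambda>\omega_\HH$, and $\HH$ satisfies $(\mathrm G)$ and $(\mathrm R_1)$.
\end{Lem}

\begin{proof}
The range of $\lambda_0+\HH$ is dense, so by Theorem \ref{T:LP} the resolvent $\R_\lambda:=(\lambda+\overline\HH)^{-1}$ exists for $\lambda>\omega_\HH$. The operator $(\lambda+\overline\HH)^2$ is an isomorphism from $\Dom(\overline\HH{}^2)$, with its graph norm, onto $X_E$. The hypothesis therefore means that $\D_E$ is dense in $\Dom(\overline\HH{}^2)$, and this does not depend on $\lambda_0$.

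By this density and Lemma \ref{L:bern}, $\R_\mu^2$ maps $X_E$ into $X^1_E$ with norm at most $C\mu^{-3/2}$ for large $\mu$. Thus, for $f\in X_E$ and large $\lambda$, the integral
\[
\R_\lambda f=\int_\lambda^\infty\R_\mu^2f\,d\mu
\]
converges in $X^1_E$, and $\nr{\R_\lambda f}_1\le C\lambda^{-1/2}\nr f$. This proves (G), and shows that $\Dom(\overline\HH)$ embeds continuously in $X^1_E$.

If $f\in\D_E$, then $\R_\lambda f$ belongs to $\Dom(\overline\HH{}^2)$ and is the limit in this space of vectors $v_m\in\D_E$. Then $(\lambda+\HH)v_m\to f$ in $\Dom(\overline\HH)$, and hence in $X^1_E$. This is $(\mathrm R_1)$.
\end{proof}

We pass from second order to first order operators by a vanishing viscosity argument.

\begin{Lem}\label{L:groups}
Suppose that the operators of Laplace type satisfy $(\mathrm G)$ and $(\mathrm R_1)$, and let $\xi\in\g$. Then $(\mu-\pi(\xi))\D$ is dense in $X^1$ for all large $\mu$.
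\end{Lem}

\begin{proof}
Put $\A:=\pi(\xi)$, $E_0:=\RR$ and $E_{i+1}:=E_i^n$. For $0<\varepsilon\le1$ let $\SSS_0:=\mu-\A-\varepsilon\LL$. Lemma \ref{L:comm} provides operators
\[
\SSS_i=\mu-\A+N_i+\varepsilon\HH_i\quad\text{on }\D_{E_i},\qquad\text{with }\ \nabla\SSS_i=\SSS_{i+1}\nabla ,
\]
where the matrices $N_i$ and the operators of Laplace type $\HH_i$ do not depend on $\mu$ and $\varepsilon$. By Lemma \ref{L:max} there is $\mu_0$, \emph{independent of $\varepsilon$}, such that
\[
\nr{\SSS_iv}\ge(\mu-\mu_0)\nr v\quad(i\le3),\qquad\text{and hence}\qquad\nr{\SSS_iv}_1\ge(\mu-\mu_0)\nr v_1\quad(i\le2).
\]
Each $\varepsilon^{-1}\SSS_i$ is the sum of $\mu/\varepsilon$ and an operator of Laplace type. By $(\mathrm R_1)$ and Lemma \ref{L:pert}, for all $\mu>\mu_0$ the range of $\SSS_i$ is dense in $X_{E_i}$ if $i\le3$, and in $X^1_{E_i}$ if $i\le2$.

Fix $\mu\ge\mu_0+1$. For $i\le3$ the inverse $\G_i$ of $\overline{\SSS_i}$ is a contraction of $X_{E_i}$. Given $i\le2$ and $f\in\D_{E_i}$, choose $v_m\in\D_{E_i}$ with $\nr{\SSS_iv_m-f}_1\to0$. Then $v_m\to\G_if$ and $\nabla v_m\to\G_{i+1}\nabla f$. Therefore
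\begin{equation}\label{eq:inter}
\G_if\in X^1_{E_i}\qquad\text{and}\qquad\nabla\G_if=\G_{i+1}\nabla f .
\end{equation}

Now let $f\in\D$ and put $x_i:=\G_i\nabla^if$. By \eqref{eq:inter} we have $\nabla x_i=x_{i+1}$ for $i\le2$, and $\nr{x_2}_1\le\nr f_3$ for every $\varepsilon$. Choose $v_m\in\D$ with $\nr{\SSS_0v_m-f}_1\to0$. Property (G), applied to $\nabla v$, gives $\nr v_2\le C_\varepsilon\nr{\SSS_0v}_1$. So $(v_m)$ is a Cauchy sequence for $\nr\cdot_2$, and $\nabla^2v_m\to x_2$. It follows that $(\mu-\A)v_m$ converges in $X^1$, and its limit is
\[
\lim_m\,(\SSS_0v_m+\varepsilon\LL v_m)=f+\varepsilon\sum_j(x_2)_{jj}.
\]
The last term has norm at most $C\varepsilon\nr f_3$ in $X^1$. Letting $\varepsilon\to0$, we find that $f$ lies in the closure of $(\mu-\A)\D$ in $X^1$.
\end{proof}

We can now prove the generation theorem.

\begin{Thm}\label{T:main}
Let $X$ be any Banach space.
\begin{itemize}
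\item[$(\mathrm a)$] Let $\pi$ be quasi-conservative. Suppose that $(\lambda+\HH)^2$ has dense range for some $\HH$ of Laplace type and some $\lambda>\omega_\HH$. Then $\pi$ generates a strongly continuous representation $\U$ of $G$. If $\pi$ is conservative, then $\U$ is isometric.
\item[$(\mathrm b)$] Conversely, let $\U$ be a strongly continuous representation of $G$ on $X$ and let $\pi=d\U$. Then $\pi$ is quasi-conservative for an equivalent norm, and it is conservative for the given norm if $\U$ is isometric. Moreover, $(\lambda+\HH)^2$ has dense range for every $\HH$ of Laplace type and every $\lambda>\omega_\HH$.
\end{itemize}
\end{Thm}

\begin{proof}
(a) Let $\xi\in\g$. By Lemmas \ref{L:max} and \ref{L:comm}(ii), there is $c$ such that $\nr{(\mu\mp\pi(\xi))x}_k\ge(\mu-c)\nr x_k$ for $k=0,1$. By Lemmas \ref{L:transfer}, \ref{L:square} and \ref{L:groups}, for large $\mu$ the operators $\mu\mp\pi(\xi)$ have dense range in $X^1$, and hence in $X$. So the closure of $\pi(\xi)$ in $X$ generates a group $\V_\xi$, which is isometric if $\omega=0$. The closure of $\pi(\xi)$ in $X^1$ also generates a group. This is the restriction of $\V_\xi$, because the two resolvents agree on $(\mu-\pi(\xi))\D$.

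Let $u$ belong to the domain of the generator in $X^1$, and let $\eta\in\g$. Approximating $u$ by elements of $\D$, we see that $\pi(\eta)u\in\Dom(\overline{\pi(\xi)})$ and
\[
\overline{\pi(\xi)}\,\pi(\eta)u=\pi(\eta)\pi(\xi)u+\pi([\xi,\eta])u .
\]
Hence, for $x\in\D$, the function $t\mapsto\V_\xi(-t)\,\pi(e^{t\ad\xi}\eta)\,\V_\xi(t)x$ has zero derivative. By density,
\begin{equation}\label{eq:cov}
\pi(\eta)\V_\xi(t)x=\V_\xi(t)\,\pi(e^{-t\ad\xi}\eta)x\qquad\forall x\in X^1 .
\end{equation}

Write the elements of $G$ near the identity as $g=\exp(t_1\xi_1)\cdots\exp(t_n\xi_n)$, and define $\U(g):=\V_{\xi_1}(t_1)\cdots\V_{\xi_n}(t_n)$. Put $h_k:=\exp(t_{k+1}\xi_{k+1})\cdots\exp(t_n\xi_n)$. For $x\in X^1$, formula \eqref{eq:cov} gives
\[
\partial_{t_k}\U(g)x=\U(g)\,\pi(\Ad(h_k^{-1})\xi_k)x=\U(g)\,\pi(g^{-1}\partial_{t_k}g)x .
\]
Thus $g\mapsto\U(g)x$ is of class $C^1$ with values in $X$, and
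\[
\frac{d}{dt}\U(g\exp t\xi)x=\U(g\exp t\xi)\pi(\xi)x .
\]
Since $\V_\xi$ leaves $X^1$ invariant, $\U(g\exp t\xi)\V_\xi(-t)x$ does not depend on $t$. It follows that $\U(\exp\xi)=\V_\xi(1)$ and $\U(g\exp\xi)=\U(g)\U(\exp\xi)$ for $g$ near the identity and $\xi$ small. So $\U$ is a strongly continuous local homomorphism. As $G$ is simply connected, $\U$ extends to a representation of $G$, and $\U(\exp t\xi)=\V_\xi(t)$ for all $t$ and $\xi$.

(b) Generators of isometric groups are conservative, and the assertion on renorming is Proposition \ref{P:renorm}. By Theorem \ref{T:Langlands} and Lemma \ref{L:square}, the operator $-\LL$ satisfies (G) and every $(\mathrm R_k)$. By Lemma \ref{L:transfer}, so does $\HH$. For large $\lambda$, property $(\mathrm R_2)$ shows that $(\lambda+\HH)^2\D_E$ is dense in $(\lambda+\HH)\D_E$, which is dense in $X_E$. Lemma \ref{L:square} extends the conclusion to all $\lambda>\omega_\HH$.
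\end{proof}

\begin{Cor}\label{C:main}
Let $\pi$ be conservative. Each of the following conditions implies that $\pi$ generates an isometric representation of $G$.
\begin{itemize}
\item[$(\mathrm i)$] $(1-\LL)^2\D$ is dense in $X$.
\item[$(\mathrm{ii})$] $\Delta_q(\T)^2$ has dense range for some $q$ with $\re(q)=0$ and $|q|^2>\omega_{\T^2}$.
\item[$(\mathrm{iii})$] $\overline\LL$ generates a strongly continuous semigroup which leaves $\D$ invariant.
\end{itemize}
\end{Cor}

\begin{proof}
For (i) and (ii), use Proposition \ref{P:cons} and take $\HH=-\LL$ and $\HH=\T^2$, respectively. Assume (iii). The semigroup is contractive, since $\LL$ is dissipative by Lemma \ref{L:max}. The closure of $\D$ in $\Dom(\overline\LL{}^2)$ is invariant under the semigroup, and hence under $(1-\overline\LL)^{-1}$. So it contains $(1-\overline\LL)^{-2}\D$, which is dense in $\Dom(\overline\LL{}^2)$. This gives (i).
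\end{proof}

\begin{Rem}
Under condition (i), $\overline\LL$ has no proper dissipative extension, so it is the closed Laplacian of $\U$. By \cite{Langlands,BGJR}, the heat semigroup is then smoothing and satisfies \eqref{eq:bgjr}.
\end{Rem}

\begin{Rem}
A bounded operator which leaves $\D$ invariant and commutes with $\pi$ commutes with $\U$. In particular, let $X$ be a Banach bimodule over a real alternative *-algebra, as in \cite{GR}, and let the $\A_j$ be right linear. Then every $\U(g)$ is right linear. Similarly, if $X$ is a $C^*$-algebra and the $\A_j$ are *-derivations of a dense *-subalgebra $\D$, then the closures of the $\pi(\xi)$ are *-derivations, and $\U$ is an action by *-automorphisms.
\end{Rem}

\section{The spherical resolvent in $2$-uniformly smooth spaces}\label{S:smooth}

In this section we assume that
\begin{center}
\emph{$\pi$ is conservative and $X$ is $2$-uniformly smooth.}
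\end{center}
The latter means that there is $\kappa>0$ such that $\nr{y+x}+\nr{y-x}\le2+\kappa\nr x^2$ whenever $\nr y=1$. Such a space is reflexive, and $\sigma(y,x)\le\kappa\nr x^2/\nr y$. For the examples mentioned in the Introduction see \cite{Pisier}. For $x=(x_1,\ldots,x_n)\in\D_{E^n}$ we write $\dv x:=\sum_k\A_kx_k$.

Smoothness gives a priori estimates for equations with data in divergence form.

\begin{Lem}\label{L:div}
The following assertions hold.
\begin{itemize}
\item[$(\mathrm i)$] Let $\mu,\varepsilon>0$, $t\in\RR$ and $1\le j\le n$. For all $y\in\D$ and $x\in\D^n$,
\[
\nr y\le\mu^{-1}\nr{(\mu-t\A_j-\varepsilon\LL)y-\varepsilon\dv x}+(n\kappa\varepsilon/\mu)^{1/2}\nr x .
\]
\item[$(\mathrm{ii})$] If $\HH$ is of Laplace type and $\lambda$ is large, then for all $v\in\D_E$ and $x\in\D_{E^n}$,
\[
\nr v\le C\lambda^{-1}\nr{(\lambda+\HH)v-\dv x}+C\lambda^{-1/2}\nr x .
\]
\item[$(\mathrm{iii})$] Every operator of Laplace type satisfies $(\mathrm G)$.
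\end{itemize}
\end{Lem}

\begin{proof}
(i) Let $y\ne0$ and $\varphi\in J(y)$, and let $F$ be the first norm on the right-hand side. By Proposition \ref{P:cons}, we have $\varphi(\A_jy)=0$ and $\varphi(\A_k^2y+\A_kx_k)\le\kappa\nr{x_k}^2/(4\nr y)$. Hence $\mu\nr y^2\le F\nr y+\frac14n\kappa\varepsilon\nr x^2$, which implies (i).

(ii) Put $\tilde x_k:=x_k-M_kv$. Then $(\lambda-\LL)v-\dv\tilde x=(\lambda+\HH)v-\dv x-Vv$. Evaluate this identity at unit vectors $a\in E$, and apply (i) with $\mu=\lambda$, $t=0$ and $\varepsilon=1$. We obtain (ii) with an additional term $C\lambda^{-1/2}\nr v$ on the right, which is absorbed for large $\lambda$.

(iii) We have $(\lambda+\HH^+)\nabla v=\nabla(\lambda+\HH)v$. The right-hand side has the form $\dv x$, with $\nr x\le C\nr{(\lambda+\HH)v}$. So (G) follows from (ii) for $\HH^+$ and from \eqref{eq:max}.
\end{proof}

Let $\D'$ be the algebraic dual of $\D$, and regard $X^*$ as a subspace of $\D'$. The formula $\pi'(\xi)\varphi:=-\varphi\circ\pi(\xi)$ defines a representation of $\g$ on $\D'$. Primes will denote operators built from $\pi'$. We pair $\D'_E$ with $\D_E$ by means of the scalar product of $E$. The operators of Laplace type for $\pi'$ are then the transposes of those for $\pi$. We set
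\begin{align*}
W&:=\{\varphi\in X^*:\ \A_j'\varphi\in X^*\text{ for all }j\},\\
\D^*&:=\{\varphi\in X^*:\ \A'_{j_1}\cdots\A'_{j_k}\varphi\in X^*\text{ for all }k\text{ and all }j_1,\ldots,j_k\}.
\end{align*}

\begin{Lem}\label{L:HB}
The following assertions hold.
\begin{itemize}
\item[$(\mathrm i)$] Let $\mu,\varepsilon,t,j$ be as in Lemma \ref{L:div}. For each $f\in X^*$ there is $\varphi\in W$ such that $(\mu+t\A_j'-\varepsilon\LL')\varphi=f$ and $\mu\nr\varphi\le\nr f$.
\item[$(\mathrm{ii})$] Let $\HH'$ be of Laplace type for $\pi'$ and let $\lambda$ be large. For each $f\in X^*_E$ there is $\varphi\in W_E$ such that $(\lambda+\HH')\varphi=f$ and $\nr{\nabla'\varphi}\le C\lambda^{-1/2}\nr f$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $\SSS:=\mu-t\A_j-\varepsilon\LL$. By Lemma \ref{L:div}(i), the functional $(\SSS y-\varepsilon\dv x,\,x)\mapsto f(y)$ is well defined on a subspace of $X\oplus X^n$. Its norm is at most $\nr f$ with respect to the norm $\mu^{-1}\nr u+(n\kappa\varepsilon/\mu)^{1/2}\nr x$ of the pair $(u,x)$. The Hahn--Banach theorem gives bounded functionals $\varphi$ and $\psi$, with $\mu\nr\varphi\le\nr f$, such that
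\[
f(y)=\varphi(\SSS y-\varepsilon\dv x)+\psi(x)\qquad\forall y\in\D,\ \forall x\in\D^n .
\]
Taking $x=0$ gives the equation, and taking $y=0$ gives $\varphi\in W$. Assertion (ii) follows in the same way from Lemma \ref{L:div}(ii). In that case $\varphi\circ\dv=\psi$ has norm at most $C\lambda^{-1/2}\nr f$.
\end{proof}

From now on in this section, $E=\RR_n$. Define symmetric, anticommuting involutions of $E$ by $\Gamma_ku:=e_kue_1$, and put $\B:=\sum_k\Gamma_k\A_k$. Then $\B v=(\T v)e_1$ and $\B^2=-\T^2$.

\begin{Lem}\label{L:B}
The operator $\T$ is closable. There is $r\ge0$, depending only on $\kappa$ and on the structure constants, such that for $s>r$
\begin{equation}\label{eq:B}
\nr v\le Cs^{-1}\nr{(s\pm\B)v}\qquad\forall v\in\D_E .
\end{equation}
If $\re(q)=0$ and $|q|>r$, then $q\in\rho_s(\overline\T)$ if and only if $s+\B$ and $s-\B$ have dense range for one, or equivalently for every, $s>r$. If $\g$ is abelian, one can take $r=0$.
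\end{Lem}

\begin{proof}
If $z=(s\pm\B)v$, then $(s^2+\T^2)v=sz\mp\dv(\Gamma_1z,\ldots,\Gamma_nz)$. So \eqref{eq:B} follows from Lemma \ref{L:div}(ii). If $\g$ is abelian, then $\T^2=-\LL$, and Lemma \ref{L:div}(i) applies for every $s>0$.

Suppose that $v_m\to0$ and $\B v_m\to z$. Apply \eqref{eq:B} for $s-\B$ to $w+sv_m$, and let first $m$ and then $s$ tend to infinity. We get $\nr w\le C\nr{w-z}$ for all $w\in\D_E$, whence $z=0$. So $\B$ and $\T$ are closable.

Finally, for $s=|q|$ we have $\Delta_q(\overline\T)=(s-\overline\B)(s+\overline\B)=(s+\overline\B)(s-\overline\B)$. The remaining assertion follows from \eqref{eq:B} and Lemma \ref{L:pert}.
\end{proof}

We come to the main theorem of this section. Its proof applies Theorem \ref{T:main} in the dual space, which need not be $2$-uniformly smooth.

\begin{Thm}\label{T:spherical}
Let $X$ be $2$-uniformly smooth, let $\pi$ be conservative and let $r$ be as in Lemma \ref{L:B}. If $\rho_s(\overline\T)$ contains a point $q$ with $\re(q)=0$ and $|q|>r$, then there is a strongly continuous isometric representation of $G$ on $X$ which extends $\pi$. Conversely, if $\pi=d\U$ for such a representation $\U$, then $\rho_s(\overline\T)$ contains all these points.
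\end{Thm}

\begin{proof}
The converse follows from Theorem \ref{T:main}(b) and Lemma \ref{L:B}. Indeed, for large $s$ the range of $s\pm\B$ contains that of $(s^2+\T^2)^2$.

Suppose now that $q\in\rho_s(\overline\T)$, and put $\B':=\sum_k\Gamma_k\A_k'$. We say that an operator on $\D'_{E^m}$ is \emph{of Dirac type} if it has the form $\K=(\B')^{\oplus m}+N$, with $m\ge1$ and $N$ a matrix. In this case $-\K^2$ is of Laplace type for $\pi'$. Moreover, $s\pm\K$ is the transpose of $s\mp(\B^{\oplus m}-N^{\top})$, which has dense range for large $s$, by Lemmas \ref{L:B} and \ref{L:pert}. Hence
\begin{equation}\label{eq:inj}
s+\K\text{ and }s-\K\text{ are injective on }X^*_{E^m}\text{ for large }s .
\end{equation}

\emph{Step 1. If $\K$ is of Dirac type and $\varphi,\K\varphi,\K^2\varphi\in X^*_{E^m}$, then $\varphi\in W_{E^m}$, and for large $s$}
\begin{equation}\label{eq:reg}
\nr{\nabla'\varphi}\le Cs^{-1}\nr{(s^2-\K^2)\varphi}.
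\end{equation}
Let $\chi\in W_{E^m}$ be the solution of $(s^2-\K^2)\chi=(s^2-\K^2)\varphi$ given by Lemma \ref{L:HB}(ii). Both $\varphi-\chi$ and $(s+\K)(\varphi-\chi)$ belong to $X^*_{E^m}$. Applying \eqref{eq:inj} twice, we obtain $\varphi=\chi$.

\emph{Step 2. The space $\D^*$ is dense in $X^*$, and $(s^2-\B'^2)\D^*_E=\D^*_E$ for $s>r$.}

Let $\K$ be of Dirac type, and suppose that $\K^k\varphi\in X^*_{E^m}$ for all $k\ge0$. By Step 1 and Lemma \ref{L:comm}(ii), the components of $(\K^+)^k\nabla'\varphi=\nabla'\K^k\varphi$ lie in $X^*$ for all $k\ge0$. Since $\K^+$ is again of Dirac type, we can iterate, and we find that $\varphi\in\D^*_{E^m}$. The case $\K=\B'$ shows that
\[
\D^*_E=\bigcap_k\Dom(\B_*^k),
\]
where $\B_*:=-(\overline\B)^*$ is the restriction of $\B'$ to the set of $\varphi\in X_E^*$ with $\B'\varphi\in X^*_E$. For $s>r$, the points $\pm s$ belong to the resolvent set of $\B_*$. This gives the second assertion.

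Since $X$ is reflexive, $\B_*$ is densely defined. By \eqref{eq:B}, the operators $\mathsf J_s:=s(s-\B_*)^{-1}$ tend strongly to the identity on each space $\Dom(\B_*^k)$ as $s\to\infty$. Given $\varphi_0\in X^*_E$ and $\delta>0$, define $\varphi_{k+1}:=\mathsf J_{s_k}\varphi_k$, with $s_k$ so large that $\varphi_{k+1}-\varphi_k$ has norm at most $2^{-k}\delta$ in $\Dom(\B_*^k)$. The limit of $(\varphi_k)$ belongs to $\D^*_E$ and lies within $2\delta$ of $\varphi_0$.

\emph{Step 3. The restriction of $\pi'$ to $\D^*$ is conservative.}

Fix $j$, $t\in\RR$ and $\varepsilon>0$. Let $Z:=\{\varphi\in W:\LL'\varphi\in X^*\}$, and consider the operator $\SSS_\mu:=\mu+t\A_j'-\varepsilon\LL'$ from $Z$ to $X^*$. Suppose that $\varphi\in Z$ and $\SSS_\mu\varphi=0$, and put $s^2=\mu/\varepsilon$. By \eqref{eq:Tsquare}, the components of $(s^2-\B'^2)(\varphi\otimes1)$ are linear combinations of $\A'_1\varphi,\ldots,\A_n'\varphi$, with coefficients independent of $\mu$. So \eqref{eq:reg} gives $\nr{\nabla'\varphi}\le Cs^{-1}\nr{\nabla'\varphi}$. If $\mu$ is large, this forces $\nabla'\varphi=0$, and then $\varphi=0$. Thus $\SSS_\mu$ is injective for large $\mu$.

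The solutions provided by Lemma \ref{L:HB}(i) belong to $Z$. Therefore, whenever $\SSS_\mu$ is injective, it satisfies $\nr{\SSS_\mu\varphi}\ge\mu\nr\varphi$ on $Z$. Applying this for one large $\mu$, we see that $\SSS_1=\SSS_\mu-(\mu-1)$ is injective. Applying it for $\mu=1$, we obtain
\[
\nr{\varphi+t\A_j'\varphi-\varepsilon\LL'\varphi}\ge\nr\varphi\qquad\forall\varphi\in\D^*\subseteq Z .
\]
Now let $\varepsilon\to0$.

\emph{Step 4. Conclusion.} By Steps 2 and 3, Theorem \ref{T:main}(a) applies to $\pi'$ on $\D^*\subseteq X^*$, with the operator of Laplace type $-\B'^2$. So $\pi'|_{\D^*}$ generates an isometric representation $\U'$ on $X^*$. Define $\U(g):=\U'(g^{-1})^*$ on $X^{**}=X$. By reflexivity, its one-parameter subgroups are strongly continuous, and hence so is $\U$. The generator of $\U(\exp t\xi)$ is the adjoint of $-\pi'(\xi)|_{\D^*}$. It extends $\pi(\xi)$, by the definition of $\pi'$.
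\end{proof}

As a consequence, Nelson's theorem holds with its original hypothesis and conclusion.

\begin{Thm}\label{T:nelson}
Let $X$ be $2$-uniformly smooth and let $\pi$ be conservative. If $(1-\LL)\D$ is dense in $X$, then $\pi$ generates an isometric representation of $G$.
\end{Thm}

\begin{proof}
By \eqref{eq:max} and Lemma \ref{L:pert}, $-\LL$ satisfies $(\mathrm R_0)$. By Lemmas \ref{L:div}(iii) and \ref{L:transfer}, so does $\T^2$. Hence $s\pm\B$ has dense range for large $s$, and Theorem \ref{T:spherical} gives an isometric representation $\U$ which extends $\pi$.

Let $\LL_\U$ be the Laplacian of $d\U$, let $x\in C^\infty(\U)$ and let $\lambda$ be large. Choose $y_m\in\D$ such that $(\lambda-\LL)y_m\to(\lambda-\LL_\U)x$. Lemma \ref{L:div}(iii), applied to $d\U$, shows that $\nr{y_m-x}_1\to0$. Since $C^\infty(\U)$ is a core for every generator, so is $\D$.
\end{proof}

\section{Counterexamples in $L^p$ for $p<2$}\label{S:examples}

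Let $(\varrho,\theta)$ be polar coordinates in the plane, and let $0<\alpha<1$ and $1\le p<\infty$. We take
\[
X=L^p(\RR^2;\CC),\qquad\D=C_c^\infty(\RR^2\setminus\{0\};\CC),\qquad\A_j=\partial_j+i\alpha\,\partial_j\theta\quad(j=1,2).
\]
Locally we have $\A_j=e^{-i\alpha\theta}\partial_je^{i\alpha\theta}$. So $\A_1$ and $\A_2$ commute, and define a representation $\pi_\alpha$ of the abelian Lie algebra $\RR^2$.

\begin{Lem}\label{L:AB}
The representation $\pi_\alpha$ is conservative, and no strongly continuous representation of the group $\RR^2$ on $X$ extends it.
\end{Lem}

\begin{proof}
For $p>1$ and $u\in\D$ we have $\re\int|u|^{p-2}\bar u\,\A_ju=\frac1p\int\partial_j|u|^p=0$. Hence $\nr{u+t\A_ju}_p\ge\nr u_p$. The case $p=1$ follows by letting $p\to1$.

Let $\gamma:[0,1]\to\RR^2$ run once counterclockwise around the boundary of $[-1,1]^2$. Take $u\in\D\setminus\{0\}$ supported in the disc of radius $1/2$ centred at $\gamma(0)$. Let $\theta_t$ be a branch of $\theta$ on the disc of radius $1/2$ centred at $\gamma(t)$, depending continuously on $t$. The functions
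\[
u_t(x):=e^{-i\alpha\theta_t(x)}\,(e^{i\alpha\theta_0}u)(x-\gamma(t)+\gamma(0))
\]
belong to $\D$, and $\frac d{dt}u_t=-\sum_j\dot\gamma_j(t)\A_ju_t$ along each side of the square. If a representation $\U$ extended $\pi_\alpha$, then $\U(\gamma(t)-\gamma(0))u_t$ would be constant. This would give $u=u_1=e^{-2\pi i\alpha}u$, a contradiction.
\end{proof}

Below, $p'$ is the conjugate exponent, and $I_\nu$, $K_\nu$ are the modified Bessel functions. Recall that $I_\nu$ grows and $K_\nu=K_{|\nu|}$ decays exponentially at infinity. For $\nu\neq0$, the function $K_\nu(\varrho)$ is comparable to $\varrho^{-|\nu|}$ near $0$.

\begin{Thm}\label{T:example}
The following assertions hold for the representation $\pi_\alpha$.
\begin{itemize}
\item[$(\mathrm a)$] If $1\le p\le4/3$ and $\alpha=1/2$, then $(1-\LL)\D$ is dense in $X$.
\item[$(\mathrm b)$] If $1<p<2$ and $0<\alpha<\min\{2/p',\,1-2/p'\}$, then $\rho_s(\overline\T)$ contains every nonreal $q$. Moreover, for each $\delta>0$ there is $C_\delta$ such that $\nr{\C_q(\overline\T)}\le C_\delta/|q|$ whenever $q\ne0$ and $|\re(q)|\le(1-\delta)|q|$.
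\end{itemize}
Hence the conclusion of Theorem \ref{T:nelson} fails in $L^p$ for $1\le p\le4/3$, and that of Theorem \ref{T:spherical} fails in $L^p$ for $1<p<2$.
\end{Thm}

\begin{proof}
(a) Suppose that $\psi\in L^{p'}$ annihilates $(1-\LL)\D$ in the Hermitian pairing. Then $\psi$ is a smooth solution of $\LL\psi=\psi$ away from the origin, where $\LL=\partial_\varrho^2+\varrho^{-1}\partial_\varrho+\varrho^{-2}(\partial_\theta+i\alpha)^2$. Its $k$-th Fourier coefficient in $\theta$ belongs to $L^{p'}(\varrho\,d\varrho)$ and solves the modified Bessel equation of order $\nu=|k+\frac12|$. So it is a multiple of $K_\nu$. But $K_\nu\notin L^{p'}(\varrho\,d\varrho)$, because $\nu\ge1/2$ and $p'\ge4$. Thus $\psi=0$.

(b) Left multiplication by $e_1$ and $e_2$ defines two anticommuting skew-Hermitian matrices on $\CC\otimes\RR_2\simeq\CC^4$, each with square $-1$. Hence, after a constant change of basis, $\T$ is the direct sum of two copies of
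\[
\T_0:=-i(\sigma_1\A_1+\sigma_2\A_2)=-i\begin{pmatrix}0&\A_1-i\A_2\\ \A_1+i\A_2&0\end{pmatrix},
\]
where $\sigma_1,\sigma_2$ are Pauli matrices. This differential operator is closable in $L^p$. If $z\in\CC$ has the same real part and modulus as $q$, then $\Delta_q(\overline\T)=(\overline\T-z)(\overline\T-\bar z)$. So it suffices to show that every nonreal $z$ belongs to the resolvent set of $\overline{\T_0}$ in $L^p$, with a bound $C_\delta/|z|$ for $|\re z|\le(1-\delta)|z|$.

We first solve $\T_0\psi=\pm i\psi$ away from the origin. We have
\[
\A_1\pm i\A_2=e^{\pm i\theta}\big(\partial_\varrho\pm i\varrho^{-1}(\partial_\theta+i\alpha)\big),
\]
so the equation splits according to the modes $(f(\varrho)e^{ik\theta},g(\varrho)e^{i(k+1)\theta})$. With $\nu=k+\alpha$, the solutions $(f,g)$ are spanned by $(K_\nu,\pm K_{\nu+1})$ and $(I_\nu,\mp I_{\nu+1})$. For $2\le m<\infty$, a nonzero solution in $L^m$ therefore exists in the $k$-th mode exactly when $m\max\{|\nu|,|\nu+1|\}<2$. Note that $\alpha<1/2$. The maximum equals $1-\alpha$ for $k=-1$, and exceeds $1$ otherwise.

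Since $(1-\alpha)p'>2$, there is no nonzero solution in $L^{p'}$. Thus $\pm i-\T_0$ has dense range in $L^p$. In $L^2$, the solutions are the multiples of
\[
\psi_\pm=(K_{1-\alpha}e^{-i\theta},\ \pm K_\alpha).
\]
These two vectors have the same norm. By von Neumann's theory, $\T_0$ has a self-adjoint extension $\T_1$ in $L^2$ with domain $Y+\CC\,(0,K_\alpha)$, where $Y$ is the domain of the closure of $\T_0$ in $L^2$. For $u\in\D^2$ we have
\[
\nr{\T_0u}_2^2=\nr{\A_1u}_2^2+\nr{\A_2u}_2^2\ge\big\Vert\,\mathrm{grad}\,|u|\,\big\Vert_2^2 ,
\]
so $Y\subseteq L^{p'}$ by the Sobolev inequality. Also $K_\alpha\in L^{p'}$, since $\alpha p'<2$. Therefore $\Dom(\T_1)$ embeds continuously in $L^{p'}$.

Fix $z\notin\RR$ and put $\R:=(z-\T_1)^{-1}$. We use the exponential weights of Combes and Thomas \cite{CT}. Let $\eta$ be a bounded, smooth, real function which is constant near the origin and satisfies $|\mathrm{grad}\,\eta|\le|\im z|/2$. Multiplication by $e^{\pm\eta}$ preserves $Y$, and $(e^{\pm\eta}-e^{\pm\eta(0)})(0,K_\alpha)\in Y$. So it preserves $\Dom(\T_1)$, and $e^\eta\T_1e^{-\eta}-\T_1$ has norm at most $|\im z|/2$ in $L^2$. Consequently $e^\eta\R e^{-\eta}$ is bounded from $L^2$ to $L^{p'}$, uniformly in $\eta$.

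For $l\in\mathbb Z^2$, let $\chi_l$ be the characteristic function of $l+[0,1]^2$. Given $k,l\in\mathbb Z^2$, we can choose $\eta$, depending on one coordinate only, so that its values on the $k$-th square exceed those on the $l$-th square by at least $c|k-l|-C$. Here $c>0$ and $C$ depend only on $z$. Since $p'>2$, we obtain
\[
\nr{\chi_k\R\chi_lf}_{p'}\le Ce^{-c|k-l|}\nr{\chi_lf}_2\le Ce^{-c|k-l|}\nr{\chi_lf}_{p'} .
\]
By Young's inequality on $\mathbb Z^2$, $\R$ is bounded on $L^{p'}$. The same holds with $\bar z$ in place of $z$, so by duality $\R$ is bounded on $L^p$. Hence
\[
\nr u_p\le C(z)\nr{(z-\T_0)u}_p\qquad\forall u\in\D^2 .
\]
Such a bound is locally uniform in $z$. Since $\T_0$ is homogeneous of degree $-1$ under dilations, we can take $C(z)=C_\delta/|z|$ for $|\re z|\le(1-\delta)|z|$. Finally, the range of $z-\T_0$ is dense for $z=\pm i$, and hence for all nonreal $z$, by Lemma \ref{L:pert}. This proves (b). The last assertion follows from Lemma \ref{L:AB}.
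\end{proof}

\section{Appendix}

We prove here the renorming result used in Theorem \ref{T:main}(b).

\begin{Prop}\label{P:renorm}
If $\U$ is a strongly continuous representation of $G$ on $X$, then $d\U$ is quasi-conservative for an equivalent norm on $X$.
\end{Prop}

\begin{proof}
Let $\ell(g)$ be the distance from $g$ to the identity in a left invariant Riemannian metric. Let $d_lg$ and $d_rg$ be left and right Haar measures. Both $\nr{\U(g)}$ and the measures of balls grow at most exponentially. So we can fix $\beta$ such that $\int\nr{\U(g)}e^{-\beta\ell(g)}d_rg<\infty$. Take a nonzero function $b\ge0$ in $C_c^\infty(G)$ and put
\[
w(g):=\int e^{-\beta\ell(gk)}\,b(k^{-1})\,d_lk .
\]
Since $|\ell(gk)-\ell(g)|\le\ell(k)$, the function $w$ is comparable to $e^{-\beta\ell}$. From the identity $w(gh)=\int e^{-\beta\ell(gk)}b(k^{-1}h)\,d_lk$ we obtain, for $|t|\le1$,
\[
|w(g\exp(-t\xi_j))-w(g)-tw_j(g)|\le Ct^2w(g),
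\]
where $w_j$ is a function with $|w_j|\le Cw$. The formula $N(x):=\int\nr{\U(g)x}\,w(g)\,d_rg$ defines an equivalent norm on $X$. Writing $\U_t:=\U(\exp t\xi_j)$, we have
\[
N(\U_tx)=\int\nr{\U(g)x}\,w(g\exp(-t\xi_j))\,d_rg .
\]
In particular $N(\U_ty)\le(1+C|t|)N(y)$, which gives \eqref{eq:qc1} for the norm $N$.

The numbers $\nr{\U(g)(y+tx)}$ and $\nr{\U(g)(y-tx)}$ differ by at most $2|t|\,\nr{\U(g)x}$. Hence the terms containing $w_j$ cancel up to second order, and
\begin{multline*}
N(\U_t(y+tx))+N(\U_{-t}(y-tx))\\
\le N(y+tx)+N(y-tx)+Ct^2(N(y)+N(x)).
\end{multline*}
Let $x,y\in C^\infty(\U)$ with $y\ne0$, and let $\varphi\in J(y)$ with respect to $N$. By Taylor's formula, the left-hand side is at least $2N(y)+t^2\varphi(\A_j^2y+2\A_jx)+o(t^2)$. This proves \eqref{eq:qc2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACQS} D. Alpay, F. Colombo, T. Qian, I. Sabadini, \emph{The $H^\infty$ functional calculus based on the $S$-spectrum for quaternionic operators and for $n$-tuples of noncommuting operators}, J. Funct. Anal. \textbf{271} (2016), 1544--1584.

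\bibitem{BGJR} O. Bratteli, F. M. Goodman, P. E. T. J{\o}rgensen, D. W. Robinson, \emph{The heat semigroup and integrability of Lie algebras}, J. Funct. Anal. \textbf{79} (1988), 351--397.

\bibitem{Cabral} R. A. H. M. Cabral, \emph{Strongly elliptic operators and exponentiation of operator Lie algebras}, Math. Scand., doi:10.7146/math.scand.a-126020.

\bibitem{CS} F. Colombo, I. Sabadini, \emph{The quaternionic evolution operator}, Adv. Math. \textbf{227} (2011), 1772--1805.

\bibitem{CSS} F. Colombo, I. Sabadini, D. C. Struppa, \emph{A new functional calculus for noncommuting operators}, J. Funct. Anal. \textbf{254} (2008), 2255--2274.

\bibitem{CT} J. M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

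\bibitem{GR} R. Ghiloni, V. Recupero, \emph{Semigroups over real alternative *-algebras: generation theorems and spherical sectorial operators}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2645--2678.

\bibitem{GJ} F. M. Goodman, P. E. T. J{\o}rgensen, \emph{Lie algebras of unbounded derivations}, J. Funct. Anal. \textbf{52} (1983), 369--384.

\bibitem{JM} P. E. T. J{\o}rgensen, R. T. Moore, \emph{Operator Commutation Relations}, Reidel, 1984.

\bibitem{JT} P. Jorgensen, F. Tian, \emph{Unbounded operators, Lie algebras, and local representations}, arXiv:1406.6966.

\bibitem{Langlands} R. P. Langlands, \emph{Some holomorphic semi-groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{46} (1960), 361--363.

\bibitem{LP} G. Lumer, R. S. Phillips, \emph{Dissipative operators in a Banach space}, Pacific J. Math. \textbf{11} (1961), 679--698.

\bibitem{MS} F. Mantovani, P. Schlosser, \emph{The $H^\infty$-functional calculus for bisectorial Clifford operators}, arXiv:2409.07249.

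\bibitem{Moore} R. T. Moore, \emph{Exponentiation of operator Lie algebras on Banach spaces}, Bull. Amer. Math. Soc. \textbf{71} (1965), 903--908.

\bibitem{Nelson} E. Nelson, \emph{Analytic vectors}, Ann. of Math. \textbf{70} (1959), 572--615.

\bibitem{Perelmuter} M. A. Perelmuter, \emph{Extensions of dissipative and conservative operators in Banach spaces}, arXiv:2511.17686.

\bibitem{Persson} M. Persson, \emph{On the Dirac and Pauli operators with several Aharonov--Bohm solenoids}, arXiv:math/0604066.

\bibitem{Pisier} G. Pisier, \emph{Martingales in Banach Spaces}, Cambridge University Press, 2016.

\bibitem{Rob1} D. W. Robinson, \emph{Integration of Lie algebras}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol. 15.

\bibitem{Rob2} D. W. Robinson, \emph{The heat semigroup and integrability of Lie algebras: Lipschitz spaces and smoothness properties}, Comm. Math. Phys. \textbf{132} (1990), 217--243.

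\bibitem{RobBook} D. W. Robinson, \emph{Elliptic Operators and Lie Groups}, Oxford University Press, 1991.

\end{thebibliography}

\end{document}
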